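\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathrm E}

\begin{document}

\title{Representation and estimability of explosive vector autoregressive processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Least squares is known to be inconsistent for a vector autoregression in which an explosive root has geometric multiplicity greater than one. We show that no other estimator removes the difficulty. In dimension $n\geq2$, the coefficients of a Gaussian autoregression with unrestricted roots and unknown innovation covariance cannot be estimated consistently from one path. We also determine exactly what can be estimated. A continuous function of the parameters has a consistent estimator if and only if it depends only on the formal inverse spectral density and on the locations and orders of the poles of the inverse autoregressive pencil in the open unit disk. Least squares is then consistent for it. The full parameter can be recovered from $n$ independent paths and from no fewer. In the first-order case one path suffices if the innovation covariance is known.
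\end{abstract}

\section{Introduction}

Whether the coefficients of an autoregression can be recovered from a long sample is one of the oldest questions in time series econometrics. \citet{MW43} proved that least squares is consistent in the stable case, and \citet{R50} and \citet{A59} took up explosive roots. For scalar autoregressions the matter was closed by \citet{LW83}, who showed that least squares is strongly consistent wherever the roots may lie.

The vector case has an exception. Call an autoregression \emph{regular} if each explosive eigenvalue of its companion matrix has geometric multiplicity one, and \emph{singular} otherwise. The degeneracy of the sample moments in the singular case goes back to \citet{A59} and was studied by \citet{DST91}. Least squares is consistent in the regular case \citep{DST91,N05}, but \citet{N08} showed that it is inconsistent in the singular case. \citet{PM13} traced the inconsistency to an endogeneity, and gave an instrumental variable estimator that is consistent for systems with a common explosive root. The same obstacle appears in system identification. The finite sample guarantees of \citet{FTM18} and \citet{SR19} assume regularity, and the latter paper shows that least squares can fail without it.

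This literature leaves open whether the failure belongs to least squares or to the model. \emph{Is there an estimator that is consistent for every vector autoregression?} There is reason to expect one. The simplest singular system consists of two independent scalar autoregressions with the same explosive root, and this root can be estimated at an exponential rate from either series. Moreover, distinct parameter values always give mutually singular laws to the infinite path (Remark \ref{remsing}). One might therefore hope to pretest for singularity and then choose between least squares and instrumental variables. We know of no earlier construction of such a procedure, and of no proof that it cannot exist.

Our formulation in terms of poles follows \citet{BS20}. They obtain the long run behavior of an autoregressive process from the principal part of the Laurent series of the inverse autoregressive pencil. The order of the pole gives the order of integration, and the ranges of the Laurent coefficients give the subspaces in which the trends move. Their pole is at one, and they assume that there are none inside the unit disk. We consider the poles inside the disk. Such a pole generates a single trend, which moves in a random subspace whose dimension is the \emph{order} of the pole, whatever the rank of the principal part. The remaining explosive directions look stationary, and the data cannot reveal that they are not.

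In this paper we use that observation to answer the question in the negative. Theorem \ref{thmmix} shows that the law of the entire path of a singular Gaussian autoregression is equivalent to a mixture of laws of regular ones. It follows that for $n\geq2$ there is no consistent estimator, even in the pointwise sense, and no consistent test of regularity (Corollary \ref{corno}). Theorem \ref{thmfun} describes all continuous functions of the parameters that can be estimated, and shows that least squares estimates each of them. Theorem \ref{thmside} concerns additional information that restores consistency. Among other things it gives an explicit estimator that is consistent for every first-order system with known innovation covariance, singular or not.

Several ingredients are borrowed. Reflecting roots across the unit circle without changing a spectral density is a familiar device \citep{LR94}. The indexing of such reflections by invariant subspaces belongs to the theory of Riccati equations \citep{W71,LR95}, and our conditioning argument is a transform in the sense of \citet{D57}. It is also well known that stationary causal and noncausal Gaussian autoregressions are observationally equivalent \citep{BDLR91}. That is a failure of identification. Here every model is causal, starts from fixed initial values, and is identified. What we believe to be new is the mixture representation and its consequences for arbitrary estimators.

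Section \ref{spre} fixes notation. Section \ref{srep} contains the representation results, and Section \ref{sest} applies them to estimation. Section \ref{sconc} lists some questions that we have not settled. Appendix \ref{aspec} develops the facts about pencils that we need, and all numbered results are proved in Appendix \ref{aproof}.

\section{Preliminaries}\label{spre}

Fix a dimension $n$, a lag order $p$, and known nonrandom initial values $y_0,\ldots,y_{1-p}\in\R^n$. We study the law of motion
\begin{equation}\label{var}
y_t=\sum_{j=1}^p\Phi_jy_{t-j}+\varepsilon_t,\quad t\geq1.
\end{equation}

\begin{assumption}\label{ass}
(i) The $\varepsilon_t$ are iid with mean zero and positive definite covariance matrix $\Sigma$. (ii) The $\varepsilon_t$ are Gaussian.
\end{assumption}

Put $A=(\Phi_1,\ldots,\Phi_p)$ and $\theta=(A,\Sigma)$. The parameter space $\Theta$ consists of all pairs with $A$ real and $\Sigma$ positive definite. We write $P_\theta$ for the law of $(y_t,t\geq1)$ under Assumption \ref{ass}. An estimator is a sequence of measurable functions of $(y_1,\ldots,y_T)$, and it is \emph{consistent for $g$ at $\theta$} if it converges to $g(\theta)$ in $P_\theta$-probability. The autoregressive pencil and the \emph{formal inverse spectral density} are
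\[
\Phi(z)=I-\sum_{j=1}^pz^j\Phi_j,\qquad R(z)=\Phi(1/z)'\Sigma^{-1}\Phi(z).
\]
For a stable system, $R^{-1}$ is proportional to the spectral density on the unit circle. We call $\theta$ \emph{regular} if $\dim\ker\Phi(z)\leq1$ for all $|z|<1$, and \emph{singular} otherwise.

With $x_t=(y_t',\ldots,y_{t-p+1}')'$, the law of motion becomes $x_t=Fx_{t-1}+J\varepsilon_t$, where $F$ is the companion matrix and $J=(I,0,\ldots,0)'$. The columns of $J,FJ,\ldots,F^{p-1}J$ span $\R^{np}$, a property we refer to as controllability. Let $\Pi$ be the Riesz projection for the eigenvalues of $F$ of modulus greater than one. Its range $\cE$ is the \emph{explosive subspace}, and $F_\cE$ is the restriction of $F$ to $\cE$. Then
\begin{equation}\label{laurent}
\Phi(z)^{-1}=J'(I-zF_\cE)^{-1}\Pi J+J'(I-zF)^{-1}(I-\Pi)J.
\end{equation}
The second term is analytic in the open unit disk. The first is the sum of the principal parts of the Laurent series of $\Phi(z)^{-1}$ at its poles in that disk. If these poles are $z_i$, with orders $d_i$, then by Lemma \ref{lempole} the minimal polynomial of $F_\cE$ is
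\[
\mu(\lambda)=\prod_i(\lambda-1/z_i)^{d_i}.
\]

For $w\in\cE$ let $V(w)$ be the span of $w,Fw,F^2w,\ldots$, and let
\[
\cE^\circ=\{w\in\cE:\dim V(w)=\deg\mu\}.
\]
This set is nonempty and its complement is algebraic, so it is open and dense in $\cE$ and has full Lebesgue measure. On $\cE^\circ$ the subspace $V(w)$ varies continuously, and the restriction of $F$ to it is cyclic with minimal polynomial $\mu$.

Finally, $\hat\theta_T=(\hat A_T,\hat\Sigma_T)$ is the least squares estimator. Thus $\hat A_T$ is the coefficient in the regression of $y_t$ on $x_{t-1}$ for $1\leq t\leq T$, and $\hat\Sigma_T$ is the mean outer product of the residuals. When this does not define an element of $\Theta$, we set $\hat\theta_T=(0,I)$.

\section{Explosive autoregressive processes}\label{srep}

The first term of \eqref{laurent} may be expanded in powers of $z$ or in powers of $1/z$. The two resulting solutions of the law of motion differ by a trend. Specifically, put
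\[
f_t=\sum_{j=1}^\infty F_\cE^{-j}\Pi J\varepsilon_{t+j},\qquad \zeta=\Pi x_0+f_0,\qquad s_t=(I-\Pi)x_t.
\]
Solving the recursion for $\Pi x_t$ gives the standard decomposition
\begin{equation}\label{rep}
x_t=F_\cE^t\zeta+s_t-f_t,\quad t\geq0.
\end{equation}
Here $f_t$ is stationary and ergodic, and its covariance is positive definite on $\cE$ by controllability. The term $s_t$ contains any unit root components, and almost surely grows at most polynomially.

The trend $F_\cE^t\zeta$ never leaves $V(\zeta)$. The dimension of $V(\zeta)$ is at most the sum of the pole orders, and this may be less than $\dim\cE$. We now construct an autoregression that is explosive only along a given invariant subspace.

\begin{definition}\label{defrefl}
Let $V\subseteq\cE$ be invariant under $F$. Choose a matrix $Q$ of full row rank with kernel $V\oplus\ker\Pi$. Define $D$ by $QF=DQ$, and put
\[
B=QJ,\qquad G=\sum_{j=1}^\infty D^{-j}B\Sigma B'(D')^{-j}.
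\]
The \emph{reflection} of $\theta$ determined by $V$ is $\theta_V=(A+K,\Sigma_V)$, where
\begin{equation}\label{refl}
K=-\Sigma B'(D')^{-1}G^{-1}Q,\qquad \Sigma_V^{-1}=\Sigma^{-1}+B'G^{-1}B.
\end{equation}
If $V=\cE$ we set $\theta_V=\theta$.
\end{definition}

\begin{thm}\label{thmrefl}
The reflection $\theta_V$ belongs to $\Theta$, does not depend on the choice of $Q$, and varies continuously with $V$ among invariant subspaces of a given dimension. Moreover,
\begin{itemize}
\item[(1)] $\theta_V$ has the same function $R$ as $\theta$, its explosive subspace is $V$, and its companion matrix agrees with $F$ on $V$. No other element of $\Theta$ has these three properties.
\item[(2)] If $w\in\cE^\circ$ then $\theta_{V(w)}$ is regular, and the inverse of its pencil has the same poles in the open unit disk as $\Phi(z)^{-1}$, with the same orders. It equals $\theta$ if and only if $\theta$ is regular.
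\end{itemize}
\end{thm}

Under Assumption \ref{ass}, the law $\nu$ of $\zeta$ is a nondegenerate Gaussian measure on $\cE$. Let $\nu_V$ be the probability measure on $V$ whose density is proportional to the restriction to $V$ of the density of $\nu$. The next result is the basis of the paper.

\begin{thm}\label{thmmix}
Suppose that Assumption \ref{ass} holds. There is a measurable family of laws $(P^w,w\in\cE)$ for the infinite path such that, for every invariant $V\subseteq\cE$,
\begin{equation}\label{disint}
P_\theta=\int_\cE P^w\,\nu(\mathrm dw),\qquad P_{\theta_V}=\int_VP^w\,\nu_V(\mathrm dw).
\end{equation}
The measure $\bar\nu=\int\nu_{V(w)}\,\nu(\mathrm dw)$ is equivalent to $\nu$. Consequently $P_\theta$ and
\begin{equation}\label{mix}
\bar P_\theta=\int_{\cE^\circ}P_{\theta_{V(w)}}\,\nu(\mathrm dw)
\end{equation}
are mutually absolutely continuous.
\end{thm}

\begin{remark}
The law $P^w$ is that of the path given $\zeta=w$. Thus \eqref{disint} says that conditioning the trend to lie in $V$ produces another causal autoregression of order $p$, with constant coefficients and the same initial values. The equivalence of $P_\theta$ and $\bar P_\theta$ holds on the $\sigma$-field of the whole infinite path.
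\end{remark}

Reflections also describe the behavior of least squares, and here Gaussianity is not needed.

\begin{thm}\label{thmls}
Suppose that Assumption \ref{ass}(i) holds. Then $\hat\theta_T\to\theta_{V(\zeta)}$ almost surely.
\end{thm}

\begin{remark}
Consistency at regular points and inconsistency at singular points are known, and random limits in the singular case were found by \citet{N08} and \citet{PM13}. We include a proof because we need to identify the limit as the parameter appearing in \eqref{mix}.
\end{remark}

\begin{remark}\label{remsing}
The laws $P_\theta$ are pairwise singular. For suppose that $P_\theta$ and $P_{\tilde\theta}$ are not. Then the paths on which $\hat\theta_T$ converges both to $\theta_{V(\zeta)}$ and to the corresponding reflection of $\tilde\theta$ have positive probability under each law. Hence $R=\tilde R$, and with positive probability $\zeta$ lies in the subspace $\{w\in\cE\cap\tilde\cE:Fw=\tilde Fw\}$. As $\zeta$ has a density, this subspace is $\cE$. By symmetry it is also $\tilde\cE$, and Theorem \ref{thmrefl}(1) gives $\theta=\tilde\theta$.
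\end{remark}

\begin{example}\label{ex1}
Let $n=2$, $p=1$, $y_0=0$, $\Sigma=I$ and $A=\rho I$ with $\rho>1$. The inverse pencil has a simple pole at $1/\rho$ with a residue of rank two, and $V(\zeta)$ is the line through $\zeta$. Let $V$ be spanned by a unit vector $v$, and let $u$ be a unit vector orthogonal to $v$. Taking $Q=u'$ gives $G=(\rho^2-1)^{-1}$, and so
\[
A+K=\rho\,vv'+\rho^{-1}uu',\qquad \Sigma_V=vv'+\rho^{-2}uu'.
\]
Two independent explosive series therefore resemble one explosive and one stable series in randomly rotated coordinates.

The resemblance can be quantified. Both $\nu$ and $\bar\nu$ are rotation invariant. After a common rescaling, their radial densities are $re^{-r^2/2}$ and $(2/\pi)^{1/2}e^{-r^2/2}$, which cross at $r=(2/\pi)^{1/2}$. Hence, by \eqref{disint}, the total variation distance between $P_\theta$ and $\bar P_\theta$ is at most
\begin{equation}\label{tv}
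\operatorname{erf}(\pi^{-1/2})-1+e^{-1/\pi}=0.302\ldots,
\end{equation}
whatever the value of $\rho$.
\end{example}

\section{Consistent estimation}\label{sest}

We now allow arbitrary estimators. The first result shows that the set of points at which least squares is consistent cannot be enlarged.

\begin{thm}\label{thmreg}
Suppose that Assumption \ref{ass} holds, and fix $\theta\in\Theta$. Conditions (1)--(4) below are equivalent.
\begin{itemize}
\item[(1)] $\theta$ is regular.
\item[(2)] The order of each pole of $\Phi(z)^{-1}$ in the open unit disk equals its multiplicity as a zero of $\det\Phi(z)$.
\item[(3)] $\hat\theta_T\to\theta$ almost surely under $P_\theta$.
\item[(4)] Some estimator of the parameter is consistent at $\theta$ and at every regular point.
\end{itemize}
\end{thm}

\begin{cor}\label{corno}
Suppose that Assumption \ref{ass} holds and that $n\geq2$.
\begin{itemize}
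\item[(1)] No estimator of $A$, and no estimator of $\Sigma$, is consistent at every point of $\Theta$.
\item[(2)] Suppose that a sequence of tests has limiting rejection probability at most $\alpha<1$ at each regular point. Then at every singular point the limit superior of its power is less than one.
\item[(3)] Let $n=2$, $p=1$, $y_0=0$ and $\rho>1$. For every $T$ and every estimator $\tilde A_T$ there is a parameter with $\|A\|=\rho$ and $\rho^{-2}I\leq\Sigma\leq I$ at which
\[
P_\theta\bigl(\|\tilde A_T-A\|\geq(\rho-\rho^{-1})/2\bigr)\geq1/3.
\]
\end{itemize}
\end{cor}

\begin{remark}
The estimator of \citet{PM13} is consistent at $A=\rho I$. By Theorem \ref{thmreg}, this gain must be paid for at regular points, and by Corollary \ref{corno}(2) no pretest avoids the cost. Corollary \ref{corno} applies equally to any larger model containing the Gaussian one.
\end{remark}

\begin{remark}
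Part (3) holds for each $T$, so $\rho$ may depend on $T$. If explosive roots as large as $1+\kappa_T$ are permitted, and $\kappa_T\to0$, then no estimator converges uniformly at a rate faster than $\kappa_T$. In particular, uniform root-$T$ estimation is impossible when $\kappa_T\sqrt T\to\infty$.
\end{remark}

The following theorem identifies the features of $\theta$ that one path does reveal.

\begin{thm}\label{thmfun}
Suppose that Assumption \ref{ass} holds, and let $g:\Theta\to\R^m$ be continuous. Conditions (1)--(3) below are equivalent.
\begin{itemize}
\item[(1)] Some estimator is consistent for $g$ at every $\theta\in\Theta$.
\item[(2)] $g(\hat\theta_T)\to g(\theta)$ almost surely under $P_\theta$, for every $\theta\in\Theta$.
\item[(3)] $g(\theta)$ depends on $\theta$ only through $R$ and the locations and orders of the poles of $\Phi(z)^{-1}$ in the open unit disk.
\end{itemize}
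\end{thm}

\begin{remark}
The proof that (3) implies (2) uses Gaussianity only to ensure that $\zeta$ has a density. By controllability this is so whenever the innovations have a density. The theorem is therefore unchanged if the innovation density is an unknown nuisance parameter.
\end{remark}

Our last theorem concerns two kinds of additional information.

\begin{thm}\label{thmside}
\leavevmode
\begin{itemize}
\item[(1)] Suppose that Assumption \ref{ass} holds and that $k$ independent paths of length $T$ are observed. An estimator of $\theta$ that is consistent on all of $\Theta$ exists if and only if $k\geq n$. In that case pooled least squares is strongly consistent.
\item[(2)] Suppose that Assumption \ref{ass}(i) holds, that $p=1$, and that $\Sigma$ is known. Then for every $A$, on the basis of one path,
\[
\Sigma\hat\Sigma_T^{-1}\hat A_T\to A\quad\text{almost surely}.
\]
\item[(3)] Knowledge of $\Sigma$ is not sufficient for every lag order. Under Assumption \ref{ass} with $n=3$, $p=7$, $\Sigma=I$ and zero initial values, no estimator based on one path is consistent for every $A$.
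\end{itemize}
\end{thm}

\begin{remark}
Part (2) covers the usual setting of system identification, including the singular systems excluded by \citet{FTM18} and \citet{SR19}. With Gaussian innovations it is enough to know that $\Sigma=\sigma^2I$. Indeed, for $p=1$ the matrix $\Sigma_{V(\zeta)}^{-1}-\Sigma^{-1}$ is positive semidefinite and almost surely singular. The largest eigenvalue of $\hat\Sigma_T$ therefore converges to $\sigma^2$.
\end{remark}

\begin{example}
The coefficients of $R$ are estimable, among them $\Sigma^{-1}\Phi_p$. So is the spectral radius of $F$. It is determined by the poles in the open disk if there are any, and otherwise $R$ determines $\theta$, by Theorem \ref{thmrefl}(1).

On the other hand, consider the parameters of Example \ref{ex1}. The impulse response matrix at horizon $h\geq1$ is $\rho^hI$ under $\theta$ and $\rho^hvv'+\rho^{-h}uu'$ under $\theta_V$. For almost every $v$ these matrices differ in all four entries. So when $n=2$ and $p=1$, no entry of the impulse response matrix at any positive horizon is estimable on $\Theta$. The number of explosive roots is not continuous, but Lemma \ref{lemtransfer} shows that it too is not estimable.
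\end{example}

\section{Concluding remarks}\label{sconc}

The theorem of \citet{LW83} has no analogue in higher dimensions, for least squares or for any other method. One path reveals the location and order of each explosive pole, but not the rank of its principal part.

Theorem \ref{thmmix} depends on Gaussianity. Non-Gaussian innovations can distinguish causal from noncausal stationary autoregressions, so consistency may be attainable in models that exclude Gaussian components. We have not proved this. Nor have we found all pairs $(n,p)$ for which knowledge of $\Sigma$ suffices. It would also be of interest to characterize the estimable features of an autoregression in Hilbert space with compact coefficients, where the analytic Fredholm theorem makes the explosive subspace finite dimensional.

\appendix
\section{Mathematical appendix}

\subsection{Poles and reflections of autoregressive pencils}\label{aspec}

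Multiplication by $I-zF$ verifies the identity
\begin{equation}\label{res}
(I-zF)^{-1}J=(I,zI,\ldots,z^{p-1}I)'\,\Phi(z)^{-1},
\end{equation}
from which \eqref{laurent} follows. Recall also that $\det\Phi(z)=\det(I-zF)$.

\begin{lem}\label{lempole}
Let $\lambda\neq0$ be an eigenvalue of $F$. The order of the pole of $\Phi(z)^{-1}$ at $1/\lambda$ is the size of the largest Jordan block for $\lambda$, and the number of such Jordan blocks for $\lambda$ of all sizes is $\dim\ker\Phi(1/\lambda)$. Hence regularity, condition (2) of Theorem \ref{thmreg}, and the equality $\deg\mu=\dim\cE$ are equivalent.
\end{lem}

\begin{proof}
Let $d$ be the size of the largest block and $\Pi_\lambda$ the Riesz projection for $\lambda$. The pole of $(I-zF)^{-1}$ at $1/\lambda$ has order $d$. Its leading Laurent coefficient is a nonzero multiple of $(F-\lambda I)^{d-1}\Pi_\lambda$. This matrix commutes with $F$, so by controllability it does not annihilate $J$. The first claim now follows from \eqref{res}.

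The eigenvectors for $\lambda$ are the vectors $(u',\lambda^{-1}u',\ldots,\lambda^{1-p}u')'$ with $u\in\ker\Phi(1/\lambda)$, which gives the second claim. Each of the three final conditions says that every explosive eigenvalue has exactly one block.
\end{proof}

In the next lemma, objects belonging to a second parameter $\tilde\theta$ carry a tilde.

\begin{lem}\label{lemuniq}
\leavevmode
\begin{itemize}
\item[(1)] $\tilde\Phi(z)\Phi(z)^{-1}$ has no pole in the open unit disk if and only if $\tilde F=F$ on $\cE$. In that case $\cE\subseteq\tilde\cE$.
\item[(2)] If $\tilde R=R$, $\tilde\cE=\cE$, and $\tilde F=F$ on $\cE$, then $\tilde\theta=\theta$.
\item[(3)] If $\tilde R=R$ and $\det\tilde\Phi(z)\neq0$ for $|z|>1$, then $\tilde F=F$ on $\cE$.
\end{itemize}
\end{lem}

\begin{proof}
(1) By \eqref{res},
\[
\tilde\Phi(z)\Phi(z)^{-1}=I+z(A-\tilde A)(I-zF)^{-1}J.
\]
This has no pole in the open disk exactly when $(A-\tilde A)(I-zF_\cE)^{-1}\Pi J$ has none. The latter function vanishes at infinity and is analytic outside the open disk, so it has no pole there only if it is identically zero. That is the case exactly when $(A-\tilde A)F^j\Pi J=0$ for all $j\geq0$. By controllability this means that $A=\tilde A$ on $\cE$, or equivalently that $F=\tilde F$ on $\cE$. Then $\cE$ is invariant under $\tilde F$ with only explosive eigenvalues, so $\cE\subseteq\tilde\cE$.

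(2) The rational function $W(z)=\tilde\Sigma^{-1/2}\tilde\Phi(z)\Phi(z)^{-1}\Sigma^{1/2}$ satisfies $W(1/z)'W(z)=I$. It is therefore unitary on the unit circle and has no pole there. By (1), both $W$ and $W^{-1}$ are analytic in the open disk. Hence $W(z)=(W(1/z)^{-1})'$ is also analytic outside the disk and at infinity, so $W$ is constant. Evaluation at zero gives $\tilde\Phi=\Phi$, and then $\tilde R=R$ gives $\tilde\Sigma=\Sigma$.

(3) The equality $\tilde R=R$ may be written as
\[
\tilde\Phi(z)\Phi(z)^{-1}=\tilde\Sigma\,[\tilde\Phi(1/z)']^{-1}\Phi(1/z)'\Sigma^{-1}.
\]
The right side is analytic for $0<|z|<1$, and the left side is analytic at zero. Now apply (1).
\end{proof}

\begin{lem}\label{lemsq}
Let $Q$ have full row rank and satisfy $QF=DQ$ with $D$ invertible, and put $B=QJ$. Let $G$ be a positive or negative definite solution of $DGD'=G+B\Sigma B'$. Define $K$ as in \eqref{refl}, and put
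\[
H=DGD',\qquad \tilde\Sigma=\Sigma-\Sigma B'H^{-1}B\Sigma,\qquad X=Q'G^{-1}Q.
\]
Then $\tilde\theta=(A+K,\tilde\Sigma)$ belongs to $\Theta$ and has the following properties.
\begin{itemize}
\item[(1)] $\tilde\Sigma^{-1}=\Sigma^{-1}+B'G^{-1}B$ and $\det\tilde\Sigma=(\det D)^{-2}\det\Sigma$.
\item[(2)] For all $x\in\R^{np}$ and $e\in\R^n$,
\begin{equation}\label{square}
e'\Sigma^{-1}e+(Fx+Je)'X(Fx+Je)=(e-Kx)'\tilde\Sigma^{-1}(e-Kx)+x'Xx.
\end{equation}
\item[(3)] $\tilde R=R$.
\item[(4)] $\tilde F=F$ on $\ker Q$, and $Q\tilde F=G(D')^{-1}G^{-1}Q$.
\end{itemize}
\end{lem}

\begin{proof}
Since $H=G+B\Sigma B'$, the first formula in (1) is the Woodbury identity. It shows that $\tilde\Sigma>0$ when $G>0$. When $G<0$ we have $H<0$, so $\tilde\Sigma\geq\Sigma>0$. Further,
\[
\det\Sigma/\det\tilde\Sigma=\det(I+G^{-1}B\Sigma B')=\det H/\det G=(\det D)^2.
\]

Note that $\tilde\Sigma B'G^{-1}=\Sigma B'H^{-1}$ and $K=-\Sigma B'H^{-1}DQ$. The left side of \eqref{square} equals $e'\Sigma^{-1}e+(DQx+Be)'G^{-1}(DQx+Be)$. As a function of $e$, it has quadratic part $e'\tilde\Sigma^{-1}e$ and is minimized at $-\tilde\Sigma B'G^{-1}DQx=Kx$. The minimum is $x'Q'D'H^{-1}DQx=x'Xx$. This proves (2).

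For (3), take a finitely supported two-sided sequence $(y_t)$. Sum \eqref{square} over $t$, with $x=x_{t-1}$ and $e=y_t-Ax_{t-1}$. The terms in $X$ telescope. What remains is the equality of two Toeplitz quadratic forms in $(y_t)$, whose symbols are $R$ and $\tilde R$.

Finally, $\tilde F=F+JK$ and $K$ vanishes on $\ker Q$, while
\[
Q\tilde F=(I-B\Sigma B'H^{-1})DQ=GH^{-1}DQ=G(D')^{-1}G^{-1}Q.\qedhere
\]
\end{proof}

We also use one limit theorem, which is a consequence of Lemma 1 of \citet{LW82}. Let $(u_t)$ be a scalar martingale difference sequence with bounded conditional variances. Let $(r_t)$ be predictable vectors for which $S_T=\sum_{t\leq T}r_tr_t'$ is eventually nonsingular. Then, almost surely,
\begin{equation}\label{lw}
\Bigl|S_T^{-1/2}\sum_{t\leq T}r_tu_t\Bigr|^2=O\bigl(1+\log^2\|S_T\|\bigr).
\end{equation}

\subsection{Proofs}\label{aproof}

\begin{proof}[Proof of Theorem \ref{thmrefl}]
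The eigenvalues of $D$ are those of the map induced by $F$ on $\cE/V$, so the series defining $G$ converges. Controllability gives $G>0$, and shifting the index of summation gives $DGD'=G+B\Sigma B'$. Lemma \ref{lemsq} thus shows that $\theta_V\in\Theta$ and that $R$ is unchanged.

By Lemma \ref{lemsq}(4), the new companion matrix agrees with $F$ on $V\oplus\ker\Pi$. On the quotient by this subspace it is similar to $(D')^{-1}$, whose eigenvalues lie inside the unit circle. Its explosive subspace is therefore $V$. Uniqueness is Lemma \ref{lemuniq}(2), and it implies that the choice of $Q$ is immaterial.

Locally we may choose $Q$ to vary smoothly with $V$. Then $D=QFQ'(QQ')^{-1}$ varies smoothly, and so does $G$, which is the unique solution of a linear equation. This gives continuity.

For $w\in\cE^\circ$, the restriction of $F$ to $V(w)$ has minimal polynomial $\mu$, and $\deg\mu=\dim V(w)$. Lemma \ref{lempole}, applied to $\theta_{V(w)}$, gives regularity and the claim about poles. Lastly, $\theta_{V(w)}=\theta$ if and only if $V(w)=\cE$, which holds if and only if $\deg\mu=\dim\cE$.
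\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmix}]
We may assume that $\cE\neq\{0\}$. Let $\gamma$ be the density of $f_0$ on $\cE$, and let $\ell_\theta^T$ be the density of $(y_1,\ldots,y_T)$ under $P_\theta$. We have $\zeta=F_\cE^{-T}(\Pi x_T+f_T)$, where $f_T$ has density $\gamma$ and is independent of $(y_1,\ldots,y_T)$. The conditional density of $(y_1,\ldots,y_T)$ given $\zeta=w$ is therefore
\begin{equation}\label{cond}
\ell_\theta^T\,|\det F_\cE|^T\,\frac{\gamma(F_\cE^Tw-\Pi x_T)}{\gamma(w-\Pi x_0)}.
\end{equation}
These densities form a consistent family for every $w$, because $F_\cE^{-1}(\Pi J\varepsilon_1+f_1)=f_0$. They define $P^w$, and the first equality in \eqref{disint} holds by construction.

Now let $V\neq\cE$ be invariant, and use the notation of Definition \ref{defrefl} and Lemma \ref{lemsq}. The restriction of $Q$ to $\cE$ has kernel $V$, and $Qf_0$ is Gaussian with covariance $G$. Integrating $\gamma$ along cosets of $V$ thus gives, for a constant $c>0$,
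\[
\int_V\gamma(v-\Pi x)\,\mathrm dv=c\exp(-\tfrac12x'Xx),\quad x\in\R^{np}.
\]
Integrate \eqref{cond} against $\nu_V$, whose density is proportional to $\gamma(w-\Pi x_0)$, and substitute $v=F_\cE^Tw$. The determinant of $F_\cE$ is the product of $\det D$ and the determinant of its restriction to $V$. The result is therefore
\[
\ell_\theta^T\,|\det D|^T\exp\bigl(-\tfrac12x_T'Xx_T+\tfrac12x_0'Xx_0\bigr).
\]
Sum \eqref{square} over $1\leq t\leq T$, with $x=x_{t-1}$ and $e=y_t-Ax_{t-1}$, and use Lemma \ref{lemsq}(1). This shows that the last display equals $\ell^T_{\theta_V}$. As $T$ is arbitrary, the second equality in \eqref{disint} follows.

It remains to compare $\bar\nu$ and $\nu$. Let $\mathcal C$ be the space of real polynomials of degree less than $\deg\mu$. For $w\in\cE^\circ$, the map $q\mapsto q(F_\cE)w$ is a linear bijection from $\mathcal C$ to $V(w)$. Hence a Borel set $S\subseteq\cE$ is $\bar\nu$-null if and only if
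\[
\{(w,q)\in\cE\times\mathcal C:q(F_\cE)w\in S\}
\]
is Lebesgue null. For almost every $q$ the map $q(F_\cE)$ is invertible. By Fubini's theorem, the displayed set is therefore null if and only if $S$ is Lebesgue null. So $\bar\nu$ is equivalent to $\nu$.

By \eqref{disint} we have $\bar P_\theta=\int P^w\,\bar\nu(\mathrm dw)$. An event is thus null for $P_\theta$, or for $\bar P_\theta$, exactly when it is $P^w$-null for almost every $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmls}]
We work on an event of probability one on which the following hold. The sequences $s_t$ and $f_t$ grow at most polynomially, the ergodic averages used below converge, and \eqref{lw} holds in each of countably many applications. None of these requirements involves $V(\zeta)$. We may therefore fix a sample point, put $V=V(\zeta)$, and treat $Q,D,B,G,K$ as constants. If $V=\cE$, then $K=0$ and the terms involving $Q$ are absent.

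Since $K$ vanishes on $V\oplus\ker\Pi$, the representation \eqref{rep} gives
\[
y_t=(A+K)x_{t-1}+e_t,\qquad e_t=\varepsilon_t+Kf_{t-1}.
\]
For any fixed admissible $Q$, the vector $Qf_{t-1}$ has covariance $G$, and $\E[\varepsilon_t(Qf_{t-1})']=\Sigma B'(D')^{-1}$. So $e_t$ is the residual in the population regression of $\varepsilon_t$ on $Qf_{t-1}$. Its covariance is $\Sigma-\Sigma B'H^{-1}B\Sigma=\Sigma_V$. The ergodic theorem for the second moments of $(\varepsilon_t,f_{t-1})$ yields
\begin{equation}\label{erg}
\frac1T\sum_{t\leq T}e_te_t'\to\Sigma_V,\qquad\frac1T\sum_{t\leq T}e_t(Qf_{t-1})'\to0.
\end{equation}
Put $M_T=\sum_{t\leq T}x_{t-1}x_{t-1}'$. In view of \eqref{erg} and the least squares formulas, it suffices to prove that
\begin{equation}\label{goal}
\liminf_{T\to\infty}\frac{\lambda_{\min}(M_T)}T>0,\qquad
\sup_{a'M_Ta\leq1}\Bigl|\sum_{t\leq T}(a'x_{t-1})e_t\Bigr|=o(T^{1/2}).
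\end{equation}

For the first claim we follow \citet{LW83}. Let $\sum_{i=0}^{np}\chi_i\lambda^i$ be the monic characteristic polynomial of $F$. By the Cayley--Hamilton theorem,
\[
\sum_{i=0}^{np}\chi_ix_{t+i}=\sum_{j=1}^{np}\Bigl(\sum_{i=j}^{np}\chi_iF^{i-j}\Bigr)J\varepsilon_{t+j}.
\]
The right side is stationary and ergodic. Its covariance is positive definite, since a vector annihilating all its coefficients annihilates $J,FJ,\ldots,F^{np-1}J$ in turn. By the Cauchy--Schwarz inequality, its matrix of sums of squares over $0\leq t<T-np$ is at most a constant multiple of $M_T$. This proves the first claim.

Next we show that
\begin{equation}\label{spart}
\sup\Bigl\{\Bigl|\sum_{t\leq T}(a's_{t-1})e_t\Bigr|:\sum_{t\leq T}(a's_{t-1})^2\leq1\Bigr\}=o(T^{1/2}).
\end{equation}
For each $m\geq1$,
\[
e_t=\varepsilon_t+K\sum_{j=0}^{m-1}F_\cE^{-j-1}\Pi J\varepsilon_{t+j}+KF_\cE^{-m}f_{t+m-1}.
\]
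Apply \eqref{lw} with $r_t$ the coordinate vector of $s_{t-1}$ in $\ker\Pi$, and $u_t$ a coordinate of $\varepsilon_{t+j}$. The matrix $S_T$ is eventually nonsingular by the first claim, and grows polynomially. So the terms other than the last contribute $O(\log T)$ to \eqref{spart}. By the Cauchy--Schwarz inequality and the ergodic theorem, the last contributes at most $C\|F_\cE^{-m}\|T^{1/2}$ for large $T$, with $C$ independent of $m$. Letting $m\to\infty$ proves \eqref{spart}.

Now let $a'M_Ta\leq1$, so that $|a|=O(T^{-1/2})$. All bounds below are uniform in such $a$. We call a quantity negligible if it is $o(T^{-j})$ for every $j$. Put $d_t=a'F_\cE^{t-1}\zeta$. By \eqref{rep}, $\max_{t\leq T}|d_t|$ is bounded by a power of $T$. The sequence $d_t$ obeys a linear recurrence whose characteristic roots all have modulus greater than one. Running the recurrence backward from $T$ gives
\[
|d_t|\leq Cr^{t-T}\max_{i\leq T}|d_i|,\quad 1\leq t\leq T,
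\]
for some $r>1$. Thus $d_t$ is negligible for $t\leq T'=T-\lceil\log^2T\rceil$.

The vectors $F_\cE^{t-1}\zeta$ with $t\leq np$ span $V$, so the restriction of $a$ to $V$ is also negligible. Let $Q^-$ be a right inverse of $Q$ with range in $\cE$, and put $b=(Q^-)'a$. Then $|b|=O(T^{-1/2})$, and $f-Q^-Qf\in V$ for every $f\in\cE$. Consequently
\[
a'x_{t-1}=a's_{t-1}-b'Qf_{t-1}+\text{a negligible term},\quad t\leq T'.
\]
It follows that $\sum_{t\leq T'}(a's_{t-1})^2=O(1)$. By \eqref{spart} and the second part of \eqref{erg}, we obtain $\sum_{t\leq T'}(a'x_{t-1})e_t=o(T^{1/2})$. The remaining terms contribute at most $(\sum_{T'<t\leq T}|e_t|^2)^{1/2}$, which is $o(T^{1/2})$ by the first part of \eqref{erg}. This proves \eqref{goal}.
\end{proof}

The negative results rest on the following consequence of Theorem \ref{thmmix}.

\begin{lem}\label{lemtransfer}
Let $g:\Theta\to\R^m$ be Borel measurable. Suppose that an estimator $g_T$ is consistent for $g$ at $\theta$ and at $\theta_{V(w)}$ for every $w\in\cE^\circ$. Then $g(\theta_{V(w)})=g(\theta)$ for almost every $w$.
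\end{lem}

\begin{proof}
With $\E^w$ denoting expectation under $P^w$, put
\[
a_T(w)=\E^w\bigl[|g_T-g(\theta)|\wedge1\bigr],\qquad
b_T(w)=\E^w\bigl[|g_T-g(\theta_{V(w)})|\wedge1\bigr].
\]
Consistency at $\theta$ gives $\int a_T\,\mathrm d\nu\to0$. If $w\in\cE^\circ$ and $q(F_\cE)$ is invertible, then $V(q(F_\cE)w)=V(w)$. So $V(v)=V(w)$ for $\nu_{V(w)}$-almost every $v$. By \eqref{disint} and dominated convergence,
\[
\int b_T\,\mathrm d\bar\nu=\int\E_{\theta_{V(w)}}\bigl[|g_T-g(\theta_{V(w)})|\wedge1\bigr]\,\nu(\mathrm dw)\to0.
\]
Since $\nu$ and $\bar\nu$ are equivalent, $a_T+b_T\to0$ in $\nu$-measure. But $a_T(w)+b_T(w)\geq|g(\theta_{V(w)})-g(\theta)|\wedge1$ for every $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmreg}]
Lemma \ref{lempole} gives $(1)\Leftrightarrow(2)$. Since $\zeta\in\cE^\circ$ almost surely, Theorems \ref{thmrefl}(2) and \ref{thmls} give $(1)\Rightarrow(3)$. In particular least squares is consistent at all regular points, so $(3)\Rightarrow(4)$.

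Suppose that (4) holds. Each $\theta_{V(w)}$ with $w\in\cE^\circ$ is regular, so Lemma \ref{lemtransfer} applies with $g$ the identity. Thus $\theta_{V(w)}=\theta$ for almost every $w$, and $\theta$ is regular by Theorem \ref{thmrefl}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corno}]
(1) Since $n\geq2$, the point with $A=(2I,0,\ldots,0)$ and $\Sigma=I$ is singular. At any singular point, $\theta_{V(w)}$ has a smaller explosive subspace than $\theta$, and hence a different coefficient matrix. By Lemma \ref{lemsq}(1) it also has a different covariance matrix. Now apply Lemma \ref{lemtransfer}.

(2) By Fatou's lemma, the limit superior of the rejection probability under $\bar P_\theta$ is at most $\alpha$. If the power at $\theta$ tended to one along a subsequence, then so would the rejection probability under $\bar P_\theta$, because $\bar P_\theta\ll P_\theta$.

(3) Let $\theta$ be as in Example \ref{ex1}, and let $S$ be the event that $\|\tilde A_T-\rho I\|<(\rho-\rho^{-1})/2$. By \eqref{tv} we have $P_\theta(S^c)+\bar P_\theta(S)>2/3$. So either $P_\theta(S^c)>1/3$, or $P_{\theta_V}(S)>1/3$ for some line $V$. The coefficient matrix of $\theta_V$ is at distance $\rho-\rho^{-1}$ from $\rho I$. On $S$ it is therefore missed by more than half that distance.
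\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfun}]
By Theorem \ref{thmrefl}, the parameters $\theta$ and $\theta_{V(\zeta)}$ almost surely have the same $R$ and the same $\mu$. Theorem \ref{thmls} and the continuity of $g$ therefore give $(3)\Rightarrow(2)$. The implication $(2)\Rightarrow(1)$ is immediate.

Suppose that (1) holds. By Lemma \ref{lemtransfer} and the continuity of $w\mapsto g(\theta_{V(w)})$ on $\cE^\circ$,
\begin{equation}\label{inv}
g(\theta_{V(w)})=g(\theta)\quad\text{for every }\theta\in\Theta\text{ and every }w\in\cE^\circ.
\end{equation}
Fix a pair $(R,\mu)$ that arises from some parameter. We construct a single $\theta^*$ such that $g(\theta)=g(\theta^*)$ for every $\theta$ with this pair.

Start from any parameter with this pair. Choose $Q$ of full row rank whose kernel is the spectral subspace of its companion matrix for the eigenvalues that are zero or have modulus at least one. The eigenvalues of the corresponding $D$ satisfy $0<|\lambda|<1$. The matrix
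\[
G=-\sum_{j=0}^\infty D^jB\Sigma B'(D')^j
\]
is negative definite and satisfies $DGD'=G+B\Sigma B'$. Lemma \ref{lemsq} produces a parameter $\theta^+$ with the given $R$ whose companion matrix $F^+$ has no eigenvalue with $0<|\lambda|<1$. (If there were no such eigenvalues to begin with, we keep the starting parameter.) Thus $\det\Phi^+(z)\neq0$ for $|z|>1$. The space $U=\ker\mu(F^+)$ is an invariant subspace of the explosive subspace of $\theta^+$. Put $\theta^*=(\theta^+)_U$.

Now let $\theta$ be any parameter with the pair $(R,\mu)$. Lemma \ref{lemuniq}(3) shows that $F^+=F$ on $\cE$. Hence $\cE\subseteq U$, and the restriction of $F^+$ to $U$ has minimal polynomial exactly $\mu$. Choose $w\in\cE^\circ$. Then $w$ also belongs to the corresponding subset of $U$, the explosive subspace of $\theta^*$, and generates the same subspace $V(w)$ under both parameters. By the uniqueness in Theorem \ref{thmrefl}(1), we have $\theta_{V(w)}=(\theta^*)_{V(w)}$. Two applications of \eqref{inv} give $g(\theta)=g(\theta^*)$, which proves (3).
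\end{proof}

\begin{proof}[Proof of Theorem \ref{thmside}]
(1) Let $\zeta^1,\ldots,\zeta^k$ belong to the $k$ paths, and put $V=V(\zeta^1)+\cdots+V(\zeta^k)$. The proof of Theorem \ref{thmls} used only that $V$ is invariant, contains $\zeta$, and is spanned by the first $np$ values of the trend. We may repeat it with every sum extended over the $k$ paths. The bound on $d_t$ then holds on each path, and these bounds together make the restriction of $a$ to $V$ negligible. So pooled least squares converges almost surely to $\theta_V$.

By controllability, the $n$ columns of $\Pi J$ generate $\cE$ under $F$. If $k\geq n$, the $k$-tuples that fail to generate $\cE$ therefore form a proper algebraic subset of $\cE^k$. Hence $V=\cE$ almost surely, and pooled least squares is strongly consistent.

Let $k<n$, and take $A=(2I,0,\ldots,0)$ and $\Sigma=I$, so that $\dim\cE=n$ and $F_\cE=2I$. For $W=(w_1,\ldots,w_k)\in\cE^k$, let $V(W)$ be the span of its columns. By \eqref{disint}, the laws of the $k$ paths under $\theta$ and under $\theta_V$ are the mixtures of $P^{w_1}\otimes\cdots\otimes P^{w_k}$ with respect to $\nu^{\otimes k}$ and $\nu_V^{\otimes k}$. For almost every $W$, the map $C\mapsto WC$ is a linear bijection from the $k\times k$ matrices to $V(W)^k$. For almost every $C$, the map $W\mapsto WC$ is invertible and preserves $V(W)$.

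The Fubini argument in Theorem \ref{thmmix} and the proof of Lemma \ref{lemtransfer} therefore apply with $WC$ in place of $q(F_\cE)w$. A consistent estimator would force $\theta_{V(W)}=\theta$ for almost every $W$. This is false, because $\dim V(W)\leq k<n$.

(2) When $p=1$, the coefficient of $z$ in $R(z)$ is $-\Sigma^{-1}A$. Every reflection preserves $R$, so Theorem \ref{thmls} gives $\hat\Sigma_T^{-1}\hat A_T\to\Sigma^{-1}A$ almost surely.

(3) Suppose that a consistent estimator exists. Apply it to the path $\Sigma^{-1/2}y_t$ and transform back. This gives an estimator $\tilde A_T(\Sigma)$, jointly measurable in $\Sigma$ and the data, that is consistent whenever the innovation covariance is $\Sigma$.

Let $\theta$ have covariance $I$ and pencil $\prod_{j=1}^7(1-\rho_jz)I$, with distinct $\rho_j>1$. Then $\cE$ is the direct sum of seven eigenspaces of dimension three. Let $\mathcal Z$ be the set of pairs $(U,V)$ in which $U$ is the sum of one plane from each eigenspace, and $V$ is the sum of one line from each of those planes. This is a manifold of dimension $21$. Write $\theta_U=(A_U,\Sigma_U)$. By uniqueness, $(\theta_U)_V=\theta_V$. Under $\theta_U$, the law $\pi_U$ of $V(\zeta)$ is equivalent to the uniform distribution on the admissible $V\subseteq U$.

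Since $\bar P_{\theta_U}\ll P_{\theta_U}$, for each $U$ we have
\[
\int\E_{\theta_V}\bigl[\|\tilde A_T(\Sigma_U)-A_U\|\wedge1\bigr]\,\pi_U(\mathrm dV)\to0.
\]
Integrate over $U$ and pass to a subsequence. We find a set $\mathcal Z_0\subseteq\mathcal Z$ of full measure such that $\tilde A_T(\Sigma_U)\to A_U$ in $P_{\theta_V}$-probability for every $(U,V)\in\mathcal Z_0$. The matrix $A_U$ determines its explosive subspace $U$. So the smooth map $(U,V)\mapsto(\Sigma_U,V)$ is injective on $\mathcal Z_0$.

The target of this map has dimension $6+14=20$. Near a point where its rank is greatest, the map is therefore, in suitable coordinates, a linear projection with nontrivial kernel. By Fubini's theorem such a projection is not injective on any set of full measure. This contradiction completes the proof.
\end{proof}

\end{document}
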